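# SIZE SCALING OF THE WAVEFUNCTION RENORMALIZATION CONSTANT IN THE HARTREE-FOCK THEORY OF THE TWO-DIMENSIONAL HUBBARD MODEL

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Whether a carrier added to a CuO$_2$ plane keeps a finite overlap with a bare electron has been debated since the early years of high-$T_c$ superconductivity. Anderson proposed [1] that the wavefunction renormalization constant $Z$ of the two-dimensional Hubbard model vanishes through an orthogonality catastrophe [2]. For one hole in the t-J model, Monte Carlo calculations favor a finite $Z$ [3], whereas the phase-string argument leads to $Z=0$ [4].

Louis, Chiappe, Galán, Guinea and Vergés [5,6] studied the question in the Unrestricted Hartree-Fock (UHF) approximation, on $L\times L$ clusters with $L\le16$. Near half-filling they found $\sqrt Z\propto L^{-b}$ with $b\approx0.5$. They interpreted $b$ as a phase shift, and argued that the decay survives when translated polarons are superposed into a multipolaron. A later paper took a $1/L^2$ decay of the overlap with homogeneous solutions as a sign of localization [7], and the multipolaron method was developed further for energies and dispersions [8]. These results are numerical. Rigorous work covers the UHF ground state at half-filling [9] and the orthogonality catastrophe of free fermions in a fixed potential [10]. We know of no proof of the size dependence of $Z$ for self-consistent solutions with holes.

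In this work we prove the following.

i) For every $U>0$ a hole self-traps, and every one-hole UHF ground state, collinear or not, has $Z\le C/L$.

ii) For collinear ground states this decay is not an orthogonality catastrophe, at any $U$. As $U\to0$, their total one-electron weight tends to one, uniformly for large $L$.

iii) For the magnetic polaron at large $U$ the exponent is exactly $b=1/2$, and we find the leading prefactor. The total weight is close to $1/2$, also at a finite density of polarons.

iv) At large $U$ the multipolaron has a finite $Z$ in the thermodynamic limit, contrary to the conclusion of [5].

## THE HUBBARD HAMILTONIAN AND THE UHF APPROXIMATION

We take a periodic $L\times L$ cluster, with $L\geq4$ even, and

$$H=\sum_{xy\sigma}T_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right).\tag{1}$$

Here $T_{xy}=-1$ for nearest neighbors, so the band is $\varepsilon_k=-2(\cos k_1+\cos k_2)$. The sign $\eta_x=(-1)^{x_1+x_2}$ equals $+1$ on sublattice A and $-1$ on sublattice B. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm of an operator or the $\ell^2$ norm of a function, $\|\cdot\|$ for the operator norm, and $\langle\cdot\rangle$ for the average over $k$. The constants $c,C>0$ never depend on $L$.

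A Slater determinant is specified by the projector $\gamma$ on its occupied orbitals. In terms of the $2\times2$ spin blocks $\gamma_{xx}$, its energy and mean-field Hamiltonian are

$$E=\operatorname{tr}T\gamma+U\sum_x\det\left(\gamma_{xx}-\tfrac12\right),\qquad h=T+U\bigoplus_x\left(\operatorname{tr}\gamma_{xx}-\gamma_{xx}-\tfrac12\right).\tag{2}$$

Filling an empty orbital $g$ raises $E$ by exactly $\langle g,hg\rangle$, and emptying an occupied one lowers it by the same expression (Koopmans' identity). A determinant is *self-consistent* if $[h,\gamma]=0$, and *collinear* if $\gamma=\gamma_\uparrow\oplus\gamma_\downarrow$. Energy minimizers are self-consistent, whether or not collinearity is imposed.

Let $\Omega=(T^2+\Delta^2)^{1/2}$, where $\Delta>0$ is the unique solution of $\langle\Omega^{-1}\rangle=2/U$. We have $\Delta\le U/2$. Since the integral of $1/|\varepsilon_k|$ diverges, $\Delta$ has a positive limit as $L\to\infty$. The Néel solution $\Psi_0$, of energy $E_0$, is given by

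$$h^0_\sigma=T-\sigma\Delta\eta,\qquad S^0=1-2\gamma^0=\Omega^{-1}h^0 .$$

Reversing the sign of $\eta$ gives the second collinear Néel state.

Bach, Lieb and Solovej [9] showed that $\Psi_0$ is a UHF ground state, by an argument related to that of Kennedy and Lieb [11]. We need a quantitative form of this fact. For any determinant, write $\gamma_{xx}-\frac12=\frac12(\rho_x+\mathbf m_x\cdot\boldsymbol\sigma)$, and define

$$\phi=\tfrac U2\,\mathbf m\cdot\boldsymbol\sigma,\qquad \tilde h=T-\phi,\qquad S=1-2\gamma,\qquad Y=\Omega^{-1}\tilde h-S .$$

**Lemma 1.** *Every determinant, with any number of electrons, satisfies*

$$E=E_0+\tfrac14\|\Omega^{1/2}Y\|_2^2+\tfrac U4\sum_x\rho_x^2 .\tag{3}$$

*Proof.* Equation (2) reads $E=-\frac12\operatorname{tr}\tilde hS+\frac U4\sum_x(\mathbf m_x^2+\rho_x^2)$. Since $S^2=1$,

$$\|\Omega^{1/2}Y\|_2^2=\operatorname{tr}\tilde h\Omega^{-1}\tilde h-2\operatorname{tr}\tilde hS+\operatorname{tr}\Omega .$$

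The diagonal of $T\Omega^{-1}$ vanishes, and that of $\Omega^{-1}$ is $2/U$. Hence $\operatorname{tr}\tilde h\Omega^{-1}\tilde h=\operatorname{tr}T^2\Omega^{-1}+U\sum_x\mathbf m_x^2$. This gives (3) up to a constant, which is fixed by noting that $Y=0$ and $\rho=0$ for $\Psi_0$. ∎

## THE WAVEFUNCTION RENORMALIZATION CONSTANT

Let $\Psi$ and $\Phi$ be determinants with $N+1$ and $N$ electrons, and with projectors $\gamma$ and $\gamma'$. For a normalized orbital $\alpha$ we set

$$Z(\alpha)=|\langle\Phi|c_\alpha\Psi\rangle|^2,\qquad W=\sum_{x\sigma}|\langle\Phi|c_{x\sigma}\Psi\rangle|^2=\max_\alpha Z(\alpha).$$

The constant computed in [5] is $Z(\alpha)$ for a highest occupied orbital $\alpha$ of $\Psi$. We call $W$ the total weight.

The singular value decomposition of the overlap matrix gives corresponding orbitals [12]. These are orthonormal orbitals $f,u_1,\dots,u_N$ for $\Psi$ and $u_1',\dots,u_N'$ for $\Phi$, with $\langle u_i',u_j\rangle=\delta_{ij}\cos\theta_j$ and $\gamma'f=0$. The nonzero eigenvalues of $\gamma-\gamma'$ are $1$, with eigenvector $f$, and the nonzero numbers among $\pm\sin\theta_j$. With $s=\sum_j\sin^2\theta_j$, it follows that

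$$Z(\alpha)=W|\langle\alpha,f\rangle|^2,\qquad W=\prod_j\cos^2\theta_j,\qquad \|\gamma-\gamma'\|_2^2=1+2s .\tag{4}$$

In particular $1-s\le W\le e^{-s}$. Thus $Z$ can vanish for two reasons. Either $W\to0$, as in the orthogonality catastrophe, or $\alpha$ becomes orthogonal to $f$.

The next inequality holds at any filling. We write $\|\alpha\|_\infty^2=\max_x\sum_\sigma|\alpha(x,\sigma)|^2$.

**Lemma 2.** *Let $\Psi$ have the lowest energy among all determinants with $N+1$ electrons, and let $\alpha$ be an occupied orbital with $h\alpha=\lambda\alpha$. Let $\Phi$ be self-consistent, with relaxation energy $E_r=E(\Psi)-\lambda-E(\Phi)>0$. Then*

$$Z(\alpha)\le 2e^{-1/2}\,(U/E_r)^2\,\|\alpha\|_\infty^2 .\tag{5}$$

*Proof.* Let $h'$ be the mean-field Hamiltonian of $\Phi$. Filling an empty orbital $g$ of $\Phi$ gives a determinant with $N+1$ electrons, so $E(\Phi)+\langle g,h'g\rangle\ge E(\Psi)$. Hence $h'-\lambda\ge E_r$ on the range of $1-\gamma'$.

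Apply $1-\gamma'$, which commutes with $h'$, to the identity $(h'-\lambda)\alpha=(h'-h)\alpha$. By (2),

$$|\langle\alpha,f\rangle|\le\|(1-\gamma')\alpha\|_2\le\frac{\|(h'-h)\alpha\|_2}{E_r}\le\frac U{E_r}\|\alpha\|_\infty\|\gamma-\gamma'\|_2 .$$

Now use (4) and $(1+2s)e^{-s}\le2e^{-1/2}$. ∎

### One-band Hamiltonian

**Half-filling.** The highest occupied level of $\Psi_0$ is $\lambda=-\Delta$. Its orbitals, which we call edge orbitals, are the zero modes of $T$ that have spin up on A and spin down on B. The equation $\varepsilon_k=0$ has $2L-2$ solutions, so the projector on the zero modes has diagonal $2(L-1)/L^2$. Every edge orbital therefore obeys

$$\|\alpha\|_\infty^2\le 2(L-1)/L^2 .\tag{6}$$

Equality holds at a site $y$ when $\alpha$ is the normalized projection of $|y\rangle$. Two other examples are a Bloch wave, with $|\alpha|^2=2/L^2$ on one sublattice, and the line orbital $\alpha(y+(j,j))=(-1)^j/\sqrt L$. Orbitals concentrated on lines were observed in [5].

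**Theorem 1.** *For every $U>0$ there are $E_*>0$ and $L_0$ with the following property. If $L\ge L_0$, every one-hole UHF ground state has $E\le E_0+\Delta-E_*$, and*

$$Z(\alpha)\le 2.43\,(U/E_*)^2\,L^{-1}\tag{7}$$

*for every edge orbital. For a Bloch edge orbital, $L^{-1}$ can be replaced by $L^{-2}$. This holds whether the energy is minimized over all determinants, over collinear ones, or over collinear ones with $S_z=\pm\frac12$.*

*Proof.* By Lemma 1, Lemma 2 and (6), it suffices to construct a collinear trial state with $S_z=-\frac12$ and the stated energy. We use an elongated spin bag, a shape suggested by the mean-field studies [13]. In this proof the constants may depend on $U$, but not on the length $\ell$ of the bag.

For $3\le\ell\le L-3$, let

$$\chi(j,j)=(-1)^j(2/\ell)^{1/2}\sin(\pi j/\ell),\qquad 0\le j\le\ell,$$

and let $\chi=0$ elsewhere. Then $\|\chi\|_2=1$, $\sum_x\chi_x^4=3/(2\ell)$ and $\|T\chi\|_2^2\le2\pi^2/\ell^2$.

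Since $(h^0_\uparrow+\Delta)\chi=T\chi$, the component of $\chi$ in the upper band has norm at most $\|T\chi\|_2/2\Delta$. The normalized projection $\psi$ of $\chi$ on the lower band thus satisfies $\|\psi-\chi\|_2\le C/\ell$. Removing the up electron in $\psi$ costs

$$\langle\psi,\Omega\psi\rangle\le\Delta+\|T\psi\|_2^2/2\Delta\le\Delta+C/\ell^2 .$$

We now relax the down electrons. Up to a constant, their energy is $\operatorname{tr}(h^0_\downarrow-V)\gamma_\downarrow$, with $V=U|\psi|^2$. Put $\Xi=(1-\gamma^0_\downarrow)V\gamma^0_\downarrow$ and

$$\gamma_\downarrow(\tau)=e^{\tau(\Xi-\Xi^\dagger)}\gamma^0_\downarrow e^{-\tau(\Xi-\Xi^\dagger)} .$$

The derivative of the energy at $\tau=0$ is $-2\|\Xi\|_2^2$. The second derivative of $\gamma_\downarrow(\tau)$ is unitarily equivalent to $2(\Xi\Xi^\dagger-\Xi^\dagger\Xi)$. The second derivative of the energy is therefore at most $4\beta\|\Xi\|_2^2$, where $\beta=4+\Delta+U$. The choice $\tau=1/(2\beta)$ gains at least $\|\Xi\|_2^2/(2\beta)$.

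The nearest-neighbor elements of $\gamma^0_\downarrow$ have modulus $p=\frac18\langle\varepsilon^2/\Omega\rangle\ge1/(8+2\Delta)$. Hence

$$\|\Xi\|_2^2=\tfrac12\|[V,\gamma^0_\downarrow]\|_2^2\ge p^2\sum_{\langle xy\rangle}(V_x-V_y)^2 .$$

With $U\chi^2$ in place of $V$, the last sum equals $6U^2/\ell$. Moreover $\||\psi|^2-\chi^2\|_2\le C\ell^{-3/2}$. The gain is thus at least $c/\ell$ for large $\ell$, and

$$E\le E_0+\Delta+C/\ell^2-c/\ell .$$

A large $\ell$, fixed independently of $L$, gives the result. ∎

The decay reported in [5] therefore occurs at every coupling, with $b\ge\frac12$. We next examine its cause.

**Theorem 2.** *Fix $U>0$. Every collinear determinant with $E\le E_0+n\Delta$, $n\ge1$, satisfies*

$$\|\gamma-\gamma^0\|_2^2\le Cn^2\tag{8}$$

*for one of the two collinear Néel states.*

The hypothesis holds for collinear ground states with $n<L$ holes, since emptying $n$ edge orbitals costs exactly $n\Delta$.

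*Proof.* In the spin-$\sigma$ block we have $\tilde h=T-\sigma\phi$, where $\phi$ is now a real function with $|\phi_x|\le U/2$. Multiplying $\Omega^{-1}\tilde h=S+Y$ by its adjoint gives

$$\Omega^{-1}\left[\phi^2-\Delta^2-\sigma(T\phi+\phi T)\right]\Omega^{-1}=YS+SY^\dagger+YY^\dagger .\tag{9}$$

By (3), $\|Y\|_2^2\le4n$. Also $\|Y\|\le C$ from its definition. The terms $\phi^2-\Delta^2$ and $T\phi+\phi T$ are respectively even and odd under conjugation by $\eta$, which commutes with $\Omega$. Their contributions to (9) are therefore orthogonal. With $u=\eta\phi$ we obtain

$$\sum_x(u_x^2-\Delta^2)^2+\sum_{\langle xy\rangle}(u_x-u_y)^2\le Cn .$$

It follows that $\sum_x(|u_x|-\Delta)^2\le Cn$, and that $u$ changes sign across at most $Cn$ bonds.

A set of $m\le L^2/2$ sites has at least $\sqrt{2m}$ boundary bonds [14]. The minority sign of $u$ therefore occupies at most $Cn^2$ sites. For the Néel state with the majority sign, $\|\tilde h-h^0\|_2^2\le Cn^2$. Finally, $S-S^0=\Omega^{-1}(\tilde h-h^0)-Y$. ∎

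For one hole, (8) says that $s\le C$. At most $2s$ of the angles have $\sin^2\theta_j>\frac12$. In $c_f\Psi_0$, replace each of the corresponding $u_j$ by the normalized vector $(1-\gamma^0)u'_j$. The resulting state has one hole and at most $2s$ particle-hole pairs, and its squared overlap with $\Phi$ is

$$\prod_j\max(\cos^2\theta_j,\sin^2\theta_j)\ge4^{-s}\ge c .$$

In an orthogonality catastrophe, the overlap with all states containing a bounded number of pairs tends to zero. Such a catastrophe is thus excluded at every $U$. At weak coupling no pairs are needed.

**Theorem 3.** *Given $\zeta>0$, there is $U_0>0$ such that the following holds for $0<U\le U_0$ and $L\ge L_0(U)$. Every collinear one-hole determinant with $E\le E_0+\Delta$ has $W\ge1-\zeta$ with respect to one of the two collinear Néel states.*

*Proof.* Here the constants are independent of $U$, and $o(1)$ refers to $U\to0$, hence $\Delta\to0$. We take $L$ so large that the averages over $k$ below are comparable to the corresponding integrals. The logarithmic density of states gives

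$$\langle\Omega^{-2}\rangle\asymp\Delta^{-1}\ln(1/\Delta),\qquad\langle\Omega^{-4}\rangle\asymp\Delta^{-3}\ln(1/\Delta).\tag{10}$$

By (3), $\|\Omega^{1/2}Y\|_2^2\le4\Delta$ and $\|Y\|_2\le2$.

*a) Removal of short wavelengths.* We have $Y-Y^\dagger=-\sigma[\Omega^{-1},\phi]$. In momentum space, the Schwarz inequality gives

$$|Y_{k'k}-\overline{Y_{kk'}}|^2\le(\Omega_k^{-1}+\Omega_{k'}^{-1})\left(\Omega_{k'}|Y_{k'k}|^2+\Omega_k|Y_{kk'}|^2\right).$$

Let $\hat\phi$ be the unitary Fourier transform of $\phi$. Dividing by the first factor on the right and summing, we find

$$\sum_qK(q)|\hat\phi_q|^2\le8\Delta,\qquad K(q)=\left\langle\frac{(\Omega_k-\Omega_{k+q})^2}{\Omega_k\Omega_{k+q}(\Omega_k+\Omega_{k+q})}\right\rangle .\tag{11}$$

Write $k=(\pi+a_++a_-,\,a_+-a_-)$, so that $\varepsilon_k=-4\sin a_+\sin a_-$. Adding $q$ shifts $a_\pm$ by $q_\pm=(q_1\pm q_2)/2$. Let $|q|_*$ be the larger of the distances of $q_+$ and $q_-$ from $\pi\mathbb Z$, and put $\kappa=\Delta^{4/5}$.

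Suppose $|q|_*\ge\kappa$, with the larger distance belonging, say, to $q_+$. Reduce $q_-$ modulo $\pi$ to $[-\pi/2,\pi/2]$, and consider the region

$$|a_+|\le\kappa/16,\qquad|a_-|\le\pi/4,\qquad a_-q_-\ge0,\qquad|a_+a_-|\ge\Delta .$$

There $|\varepsilon_{k+q}|\ge8|\varepsilon_k|\ge8\Delta$, so $\Omega_{k+q}\ge2\Omega_k$. The integrand of $K$ is then at least $1/(6\Omega_k)\ge c/|a_+a_-|$. Integration gives $K(q)\ge c\ln^2(1/\Delta)$.

Split $\phi=\phi_1+\phi_2$, where $\phi_1$ contains the modes with $|q|_*<\kappa$. By (10) and (11),

$$\|\Omega^{-1}\phi_2\|_2^2=\langle\Omega^{-2}\rangle\|\phi_2\|_2^2\le C/\ln(1/\Delta).$$

Thus $Y_1=\Omega^{-1}(T-\sigma\phi_1)-S$ satisfies $\|Y_1\|_2\le2+o(1)$. Equation (9) holds with $\phi_1,Y_1$ in place of $\phi,Y$. We call its common value $D$, and note that $\|D\|_2\le C$.

*b) The remaining field is uniformly close to a Néel field.* The function $w=\phi_1^2-\Delta^2$ contains only the $O(\kappa^2L^2)$ modes with $|q|_*<2\kappa$. Hence $\|w\|_\infty\le C\kappa\|w\|_2$.

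A fraction at least $c\Delta$ of the momenta have $|\varepsilon_k|\le\Delta$, and for these $\Omega_{k+q}\le C\kappa$ when $|q|_*<2\kappa$. The even part of $D$ therefore gives

$$C\ge\sum_q|\hat w_q|^2\langle\Omega_k^{-2}\Omega_{k+q}^{-2}\rangle\ge c\,\|w\|_2^2/(\Delta\kappa^2).$$

So $\|w\|_\infty\le C\kappa^2\Delta^{1/2}=C\Delta^{21/10}$, and $|\phi_1|=\Delta(1+o(1))$ at every site.

Along the directions $(1,\pm1)$ the frequencies of $\phi_1$ are at most $2\kappa$. By Bernstein's inequality, one such step changes $\phi_1$ by at most $C\kappa\|\phi_1\|_\infty=o(\Delta)$. Thus $\phi_1$ has a constant sign on each sublattice. If the two signs were equal, the odd part of $D$ would have norm at least $c\Delta L$, which is impossible for large $L$. For the appropriate Néel state, $v=\phi_1-\Delta\eta$ therefore obeys $\|v\|_\infty=o(\Delta)$.

*c) Conclusion.* Put $M=-\sigma\Omega^{-1}v$, so that $\|M\|=o(1)$. On the space of both spins,

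$$Y_1=2(\gamma-\gamma^0)+M,\qquad D=MS^0+S^0M^\dagger+MM^\dagger .\tag{12}$$

Since $\gamma^0-\gamma$ has the eigenvalue 1, we have $\|Y_1\|\ge2-o(1)$. But $\|Y_1\|_2\le2+o(1)$, so $Y_1$ is within $o(1)$ of a rank-one operator in Hilbert-Schmidt norm. By (9), $D$ is within $o(1)$ of an operator of rank at most three, in the same norm. By (12), $\|D\|=o(1)$. Together these facts give $\|D\|_2=o(1)$.

With $u=\eta v$, a Fourier transformation yields

$$\|MS^0+S^0M^\dagger\|_2^2=2\sum_q|\hat u_q|^2\left\langle\frac{4\Delta^2+(\varepsilon_k-\varepsilon_{k+q})^2}{\Omega_k^2\Omega_{k+q}^2}\right\rangle .$$

Now $\Omega_{k+q}^2\le2\Omega_k^2\,[\Delta^2+(\varepsilon_k-\varepsilon_{k+q})^2]/\Delta^2$. By (10), the average is at least $\frac12\Delta^2\langle\Omega^{-4}\rangle\ge c\langle\Omega^{-2}\rangle$. The right side is thus at least $c\|M\|_2^2$.

Since $\|MM^\dagger\|_2\le o(1)\|M\|_2$, it follows that $\|M\|_2=o(1)$. Then (12) gives $\|\gamma-\gamma^0\|_2\le1+o(1)$. By (4), $s=o(1)$ and $W\ge1-o(1)$. ∎

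Theorems 1 and 3 apply to the same collinear ground state. At weak coupling it is almost entirely a bare hole, although its $Z$ tends to zero with the cluster size.

**Magnetic polarons and finite doping.** We now construct, for large $U$, the five-site polarons found numerically in [15] and used in [5]. From here on the constants are independent of $U$, $L$ and the arrangement of the polarons.

Call a set $X$ of sites *admissible* if its points are at lattice distance at least 3 from one another. Ordered and disordered sets of finite density are allowed, including the 6.25% doping studied in [5]. Define $\Lambda_\uparrow=(\mathrm A\setminus X)\cup(\mathrm B\cap X)$, and let $\Lambda_\downarrow$ be its complement.

Each $\Lambda_\sigma$ consists of isolated sites and of five-site crosses centered on points of $X$. The restriction $T_\sigma$ of $T$ to $\Lambda_\sigma$ has eigenvalues $-2,0,0,0,2$ on each cross. Let $\gamma_\sigma^\infty$ fill all levels of $T_\sigma$ except those at $+2$. This state has $|X|$ holes. Its density $n^\infty_\sigma$ is $1$ on isolated sites, $\frac78$ on arms, $\frac12$ on centers and $0$ outside $\Lambda_\sigma$.

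**Theorem 4.** *There is $U_1$ such that, for $U\ge U_1$, every admissible $X$ gives a self-consistent collinear determinant $\Phi^X$ with $|X|$ holes and $|(\gamma-\gamma^\infty)_{xx'}|\le C/U$. For empty $X$ it is $\Psi_0$.*

*Suppose that $y\notin X$ and that $X\cup\{y\}$ is admissible. Let $|y\rangle$ carry the Néel spin of site $y$. For the pair $\Phi^X,\Phi^{X\cup\{y\}}$, with a suitable phase of $f$ and an absolute constant $\mu>0$,*

$$W=\tfrac12+O(U^{-1/2}),\qquad\big|f(x)-\langle x|y\rangle\big|\le CU^{-1/2}e^{-\mu|x-y|}.\tag{13}$$

*Consequently, for every normalized orbital $\alpha$,*

$$\left|\sqrt{Z(\alpha)}-|\langle y|\alpha\rangle|/\sqrt2\right|\le CU^{-1/2}\|\alpha\|_\infty .\tag{14}$$

*Proof. a) Existence.* Shift the mean-field Hamiltonian to $h_\sigma=T+V$, with $V=Un_{-\sigma}$. Let $\omega_\sigma=1$ on $\Lambda_\sigma$ and $\omega_\sigma=U^{3/2}$ outside. Consider the real densities satisfying

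$$\max_{\sigma,x}\ \omega_\sigma(x)\,|n_\sigma(x)-n_\sigma^\infty(x)|\le\tfrac14 .\tag{15}$$

For these, $|V|\le U^{-1/2}$ on $\Lambda_\sigma$ and $V\ge U/4$ outside. We estimate matrices by their largest row or column sum with weight $e^{|x-x'|}$. This norm is submultiplicative, so Neumann series give bounds uniform in $L$ and $X$.

Let $G(z)$ be the resolvent of $h_\sigma$ restricted to the complement of $\Lambda_\sigma$, extended by zero. It is analytic on the disc $|z+1|\le2$, where its norm is at most $C/U$. With $\Pi$ the projector on $\Lambda_\sigma$, the full resolvent is

$$R=G+\tilde R,\qquad\tilde R=(1+GT)\,\Pi F\Pi\,(1+TG),\qquad F=\left[z-T_\sigma-\Pi(V+TGT)\Pi\right]^{-1}.$$

The circle $|z+1|=2$ is at distance 1 from the spectrum of $T_\sigma$. On it, $F$ differs from $(z-T_\sigma)^{-1}$ by at most $C(U^{-1}+\max_{\Lambda_\sigma}|V|)$. Hence

$$|\tilde R_{xx'}|\le C\,d_xd_{x'}\,e^{-|x-x'|},\tag{16}$$

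where $d=1$ on $\Lambda_\sigma$ and $d=1/U$ outside.

Define $\gamma_\sigma=(2\pi i)^{-1}\oint R\,dz$ on this circle. The term $G$ does not contribute. Thus $\gamma_\sigma-\gamma_\sigma^\infty$ has norm $O(U^{-1}+\max_{\Lambda_\sigma}|V|)$, and the two projectors have the same rank. The diagonal of $\gamma_\sigma$ is $O(U^{-2})$ outside $\Lambda_\sigma$. The map from old to new densities therefore preserves (15) for large $U$.

For two input densities,

$$\gamma_\sigma'-\gamma_\sigma=\frac1{2\pi i}\oint R'(V'-V)R\,dz .\tag{17}$$

The term $G'(V'-V)G$ is analytic and drops out. By (16), the new densities differ at $x$ by at most

$$CU\sum_{x'}b_{xx'}\,e^{-2|x-x'|}\,|n'_{-\sigma}(x')-n_{-\sigma}(x')| .\tag{18}$$

Here $b_{xx'}=1$, $U^{-2}$ or $U^{-3}$, according as two, one or none of $x,x'$ lie in $\Lambda_\sigma$. In each case $U\omega_\sigma(x)b_{xx'}/\omega_{-\sigma}(x')\le U^{-1/2}$. The map is thus a contraction in the norm (15), and has a unique fixed point.

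At the fixed point $V=O(1/U)$ on $\Lambda_\sigma$, which gives the bound on $\gamma-\gamma^\infty$. The gap equation implies $\Delta^2\ge U^2/4-16$, so the Néel minority density $\frac12-\Delta/U$ is $O(U^{-2})$. The Néel solution therefore satisfies (15) for empty $X$, and is the fixed point in that case.

*b) Locality.* Let primes refer to $X\cup\{y\}$. The two partitions of the lattice differ only at $y$. Equation (17) still holds, and so does (18) for $x\ne y$, except that the term $x'=y$ is now bounded by $CUe^{-2|x-y|}$. Therefore

$$m=\max_{\sigma,\,x\ne y}e^{|x-y|}\,\omega_\sigma(x)\,|n'_\sigma(x)-n_\sigma(x)|$$

obeys $m\le CU^{-1/2}m+CU^{5/2}$. It follows that $|V'_x-V_x|\le CU^{7/2}e^{-|x-y|}$ at every site.

Put $\Gamma=(\gamma-\gamma')-(\gamma^\infty-\gamma'^\infty)$. The second bracket is supported on the cross at $y$. Using (17) again,

$$|\Gamma_{xx'}|\le CU^{7/2}e^{-(|x-y|+|x'-y|)/4}.$$

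We also have $|\Gamma_{xx'}|\le C/U$. The geometric mean of these two bounds, with weights $\frac19$ and $\frac89$, is

$$|\Gamma_{xx'}|\le CU^{-1/2}e^{-\mu(|x-y|+|x'-y|)},\qquad\mu=\tfrac1{36}.\tag{19}$$

*c) Overlap.* Take $y\in\mathrm B$; the other case is symmetric. The down block of $\gamma^\infty-\gamma'^\infty$ is the projector on site $y$. Its up block is the projector on the $+2$ level of the cross, minus the projector on site $y$. That level has amplitude $1/\sqrt2$ at $y$, so the up block has eigenvalues $\pm1/\sqrt2$.

By (19), $\|\Gamma\|_2\le CU^{-1/2}$. Hence one angle has $\sin^2\theta=\frac12+O(U^{-1/2})$, and the others contribute $O(U^{-1/2})$ to $s$. This gives $W$.

The eigenvalue 1 of $\gamma-\gamma'$ is simple and lies in the down block. Its eigenvector satisfies $f=f(y)|y\rangle+\Gamma f$. With (19), this proves (13). Equation (14) then follows from (4). ∎

For a single polaron centered at $y$, Eqs. (6) and (14) give the following values. Each has relative error $O(U^{-1/2})$, uniformly in $L$.

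| Emptied orbital | $Z$ | $b$ |
|---|---|---|
| Optimal edge orbital | $(L-1)/L^2$ | $1/2$ |
| Line orbital through $y$ | $1/(2L)$ | $1/2$ |
| Bloch edge orbital | $1/L^2$ | $1$ |
| The orbital $f$ | $1/2$ | $0$ |

The power of $L$ in (7) therefore cannot be improved for self-trapped solutions in general. The first three rows refer to the same two determinants and the same degenerate level, so $b$ is not a phase shift. The value $\frac12$ arises because the top of the lower band is a line in the Brillouin zone.

Equation (14) also holds at finite doping. When a polaron is added to a fixed arrangement of others, $W$ stays near $\frac12$ for all $L$, and $Z$ measures the amplitude of the emptied orbital near the new polaron.

### Two-band Hamiltonian

The proof of Lemma 2 does not use the form of the hopping. It applies to the CuO$_2$ Hamiltonian, with $U$ replaced by the largest on-site repulsion. A particle-hole transformation covers the opposite sign of doping.

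Suppose that the undoped UHF ground state is periodic with a fixed cell, and that its edge level $\lambda$ does not belong to a flat band. Then $\det(h(k)-\lambda)$ is a nonzero trigonometric polynomial of bounded degree. It vanishes at no more than $CL$ of the allowed momenta, so $\|\alpha\|_\infty^2\le C/L$. Lemma 2 gives

$$Z\le C\,(U/E_r)^2L^{-1}.$$

Self-trapping of either kind of carrier is thus enough to produce a decay of $Z$ like that found in [5]. This statement is conditional: for the two-band model we have not proved periodicity of the ground state or a lower bound on $E_r$.

## BEYOND UHF

Let $\Phi^y$, $y\in\mathrm B$, be the single-polaron solutions of Theorem 4. The multipolaron method [5,8] diagonalizes the exact Hamiltonian among the states

$$\Psi_{MP}=\sum_{y\in\mathrm B}a_y\Phi^y .$$

Its eigenstates can be chosen with definite momentum under the translations that preserve the sublattices.

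**Theorem 5.** *For large $U$, uniformly in $L$ and in the coefficients $a_y\not\equiv0$,*

$$\frac{\sum_x|\langle\Psi_{MP}|c_{x\downarrow}\Psi_0\rangle|^2}{\langle\Psi_{MP}|\Psi_{MP}\rangle}=\frac12+O(U^{-1/2}).\tag{20}$$

*If $\Psi_{MP}$ has definite momentum, the whole weight belongs to one Bloch orbital of the lower band. Thus $Z=\frac12+O(U^{-1/2})$ throughout the multipolaron band, including its ground state.*

*Proof.* Let $\gamma^y$ be the projector of $\Phi^y$, and $f^y$ the orbital in (13). Since $f^y$ is empty in $\Phi^y$, we have $\Phi^y=c_{f^y}c^\dagger_{f^y}\Phi^y$. Since it is occupied in $\Psi_0$, Eqs. (13) and (19) give, for $y'\ne y$,

$$|\langle\Phi^y|\Phi^{y'}\rangle|\le\|(1-\gamma^{y'})f^y\|_2=\|(\gamma^0-\gamma^{y'})f^y\|_2\le CU^{-1/2}e^{-\mu|y-y'|/2}.$$

Summing over $y'$ shows that the overlap matrix differs from the identity by $O(U^{-1/2})$ in operator norm. The denominator of (20) is therefore $(1+O(U^{-1/2}))\sum_y|a_y|^2$.

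Choose the phases so that $\langle\Phi^y|c_{x\downarrow}\Psi_0\rangle=\sqrt W f^y(x)$. The numerator of (20) is then $W\|\sum_y\bar a_yf^y\|_2^2$. By (13), the rows and columns of the matrix $f^y(x)-\delta_{xy}$ have absolute sums $O(U^{-1/2})$. The numerator is thus $(\frac12+O(U^{-1/2}))\sum_y|a_y|^2$, which proves (20).

The vector $\sum_y\bar a_yf^y$ lies in the lower spin-down band. It has definite momentum when $\Psi_{MP}$ does, and that band contains one orbital for each momentum of the magnetic zone. ∎

One may also include the translates of $\Phi^y$ by odd lattice vectors, so that polarons are centered on all sites, as in [5]. These states have the reversed Néel background, and their projectors are at squared Hilbert-Schmidt distance at least $cL^2$ from $\gamma^0$ and from every $\gamma^y$. By (4) and its analogue for equal particle numbers, the additional overlaps are at most $e^{-cL^2}$. An eigenstate of all translations has equal weight on the two backgrounds. Its $Z$ with respect to $\Psi_0$ is then $\frac14+O(U^{-1/2})$ for large $L$, which is again finite.

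At weak coupling there is an averaged counterpart. Decompose a collinear one-hole ground state into normalized momentum components, with probabilities $p_k$. These components are the multipolaron states built from it. Each Bloch hole in $\Psi_0$ overlaps only one component, so their total weights satisfy $\sum_kp_kW_k=W$. By Theorem 3, this average tends to one as $U\to0$.

## CONCLUDING REMARKS

The vanishing of $Z$ at half-filling, inferred in [5] from small clusters, holds at every $U>0$ and also for noncollinear UHF ground states. It follows from the binding of the hole and the extended character of the edge orbitals. For collinear ground states the rest of the electron sea changes only by a bounded amount. At strong coupling the polaron gives exactly $b=\frac12$, and restoring translational symmetry restores a finite $Z$. The UHF power law at half-filling is therefore not evidence of an unrenormalizable phase shift.

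Some questions remain open. The matching lower bound on $Z$ and the results at finite density concern the five-site solutions at large $U$, which we do not claim are global minima. We have not estimated $U_0$ or $U_1$ numerically. Theorems 2 and 3 assume collinearity, and a long-range twist of the Néel vector might reduce $W$ in the noncollinear case. Finally, all our results concern UHF states and their superpositions, and do not determine $Z$ for the exact Hubbard ground state.
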